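\documentclass[fontsize=11pt,a4paper,DIV=12,numbers=enddot]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\Lcal}{\mathcal L}

\begin{document}
\title{A Sweep Proof that the Face Lattice of a Simplicial Polytope is Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Lauff recently showed that the cover graph of the face lattice of a simplicial polytope has a Hamilton cycle, even when the two facets next to the full polytope are prescribed. That proof combines two partitions into cubes, a perfect matching, and Gregor's theorem on extending matchings. We give a short direct proof that involves no matchings.

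We sweep the dual simple polytope from bottom to top and maintain a list of faces. At each vertex, the new faces are inserted in reflected Gray code order, directly after the last listed edge that enters this vertex from below. One invariant shows that the insertion is always possible. The same induction covers shellable simplicial spheres and polytopes with one non-simplex facet. It also generates the faces of a simplicial $d$-polytope with delay $O(d)$ after polynomial preprocessing.
\end{abstract}

\section{Introduction}\label{sec:intro}

The binary reflected Gray code~\cite{Gray,Knuth} runs through all subsets of a finite set, changing one element at a time. In geometric terms, it runs through the faces of a simplex so that each step goes up or down by one cover relation. Behrooznia, Brenner, Merino, M\"utze, Rieck, and Verciani~\cite{Listing} conjectured that the faces of every polytope can be listed cyclically in this manner. Lauff~\cite{Lauff} confirmed this for simplicial polytopes, and hence for their duals, the simple polytopes.

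We reprove Lauff's theorem by constructing the cycle explicitly. Take a simple polytope and group its faces by their lowest vertex. The group of a vertex $v$ is a Boolean lattice on the edges that go up from $v$. The reflected Gray code traverses this group from $v$ to any such edge that we choose. We treat the vertices in order of height and splice these traversals into one list by the following rule.
\begin{quote}
\itshape Insert the faces with lowest vertex $v$ directly after the last edge in the list that enters $v$ from below.
\end{quote}

For example, take a tetrahedron whose vertices, from bottom to top, are $1,2,3,4$. The faces with lowest vertex $1$ form the list
\[
1,\ 12,\ 123,\ 13,\ 134,\ 1234,\ 124,\ 14.
\]
Only the edge $12$ enters vertex $2$ from below, so we insert $2,24,234,23$ between $12$ and $123$. Vertex $3$ is entered by $23$ and $13$. Since $13$ comes later, we insert $3,34$ after it. Adding $4$ and the empty face closes the cycle
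\[
\emptyset,\ 1,\ 12,\ \underline{2,\ 24,\ 234,\ 23},\ 123,\ 13,\ \underline{3,\ 34},\ 134,\ 1234,\ 124,\ 14,\ 4.
\]
Inserting $3,34$ after $23$ would have failed, because the next face $123$ does not contain $34$. The whole proof consists in showing that the \emph{last} entering edge never has this defect.

Section~\ref{sec:results} states the results, Section~\ref{sec:prelim} collects the elementary facts we need, and Section~\ref{sec:related} compares our argument with earlier ones. The main proof is in Section~\ref{sec:main}, and the rest of Section~\ref{sec:proofs} derives two by-products. Section~\ref{sec:conclusion} discusses what remains open.

\section{Results}\label{sec:results}

We write $\Lcal(P)$ for the face lattice of a polytope $P$, including $\emptyset$ and $P$. Our goal is the following theorem.

\begin{restatable}[Lauff~\cite{Lauff}]{theorem}{simplicial}\label{thm:main}
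For any two distinct facets $F$ and $G$ of a simplicial polytope $P$, some Hamilton cycle of the cover graph of $\Lcal(P)$ visits $F,P,G$ consecutively.
\end{restatable}

We prove it in dual form. A vertex of a $d$-dimensional polytope is \defn{simple} if it lies on exactly $d$ edges. The argument never needs the last vertex to be simple, so we leave out that assumption.

\begin{restatable}{theorem}{simple}\label{thm:simple}
Let $s$ and $t$ be distinct vertices of a polytope $Q$, and suppose that all vertices other than $t$ are simple. Then some Hamilton cycle of the cover graph of $\Lcal(Q)$ visits $t,\emptyset,s$ consecutively.
\end{restatable}

Thus the facet $G$ in Theorem~\ref{thm:main} need not be a simplex. In~\cite{Lauff}, this extension takes a separate argument based on Chari's matchings~\cite{Chari}. We also recover the version for spheres. For a simplicial sphere $\Delta$, the poset $\widehat{\Lcal}(\Delta)$ consists of its faces, including $\emptyset$, and an extra maximum $\hat 1$.

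\begin{restatable}[Lauff~\cite{Lauff}]{proposition}{spheres}\label{prop:spheres}
If $F_1,\ldots,F_N$ is a shelling of a simplicial sphere $\Delta$ of positive dimension, then some Hamilton cycle of the cover graph of $\widehat{\Lcal}(\Delta)$ visits $F_N,\hat 1,F_1$ consecutively.
\end{restatable}

Lauff asks for a generation algorithm with bounded time between consecutive faces. Our construction provides one.

\begin{restatable}{proposition}{generation}\label{prop:generation}
Suppose that the shelling in Proposition~\ref{prop:spheres} is given as a list of $N$ sets of size $d$. After preprocessing in time polynomial in $d$ and $N$, such a cycle can be output with $O(d)$ word operations per face.
\end{restatable}

\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and Heights}

In the \defn{cover graph} of $\Lcal(Q)$, two faces are adjacent if one contains the other and their dimensions differ by one, where $\dim\emptyset=-1$. We write paths in this graph as lists of faces. The words \defn{vertex} and \defn{edge} always refer to faces of $Q$.

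A \defn{height function} is a linear function that takes distinct values on the vertices. A standard projective transformation lets us prescribe its extreme vertices.

\begin{lemma}\label{lem:height}
Let $s\ne t$ be vertices of a polytope $Q$. After replacing $Q$ by a polytope with the same face lattice, there is a height function for which $s$ is the lowest and $t$ the highest vertex.
\end{lemma}
\begin{proof}
Place $Q$ in a hyperplane that misses the origin, and let $C$ be the cone over $Q$. Choose linear functions $f,g$ that are nonnegative on $C$ and whose zeros in $C$ are the rays through $s$ and $t$, respectively. Then $f+g>0$ on $C\setminus\{0\}$, so we may replace $Q$ by the cross-section $C\cap\{f+g=1\}$. There $0\le f\le1$, with $f=0$ only at $s$ and $f=1$ only at $t$. A small generic perturbation of $f$ is the required function.
\end{proof}

Given a height function, an edge $vw$ is an \defn{up-edge} of $v$ if $w$ is higher than $v$, and a \defn{down-edge} of $v$ otherwise. We use two textbook facts.

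\begin{itemize}
\item[(P1)] If $v$ is simple, then mapping a face to the set of its edges at $v$ is an isomorphism from the poset of faces containing $v$ to the Boolean lattice on the edges at $v$.
\item[(P2)] Let $v$ be a vertex of a face $A$. Unless $v$ is the highest vertex of $A$, the face $A$ contains an up-edge of $v$. Unless $v$ is the lowest vertex of $A$, it contains a down-edge of $v$.
\end{itemize}
The first holds because the vertex figure at $v$ is a simplex~\cite[Chapter~2]{Ziegler}. The second holds because $A$ lies in the cone spanned by its edges at $v$~\cite[Chapter~3]{Ziegler}.

\subsection{Blocks and the Reflected Gray Code}

The \defn{block} $B(v)$ is the set of faces whose lowest vertex is $v$. The blocks partition the nonempty faces. The block of the highest vertex contains only that vertex, and every other vertex has an up-edge by~(P2).

\begin{lemma}\label{lem:gray}
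Let $v$ be a simple vertex, and let $e_1,\ldots,e_k$ be its up-edges in any order, where $k\ge1$. The faces of $B(v)$ form a path $\Gamma(v)$ from $v$ to $e_k$ that meets $e_1,\ldots,e_k$ in this order. For $j<k$, the entry directly after $e_j$ is a $2$-face containing $e_{j+1}$.
\end{lemma}
\begin{proof}
By~(P2), a face containing $v$ belongs to $B(v)$ exactly if all its edges at $v$ are up-edges. By~(P1), we may therefore identify $B(v)$ with the subsets of $\{1,\ldots,k\}$. Let $\Gamma_1=(\emptyset,\{1\})$. Let $\Gamma_{j+1}$ consist of $\Gamma_j$, followed by the reverse of $\Gamma_j$ with $j+1$ added to every set. Then $\Gamma_j$ is a path from $\emptyset$ to $\{j\}$ through all subsets of $\{1,\ldots,j\}$, and $\Gamma_{j+1}$ continues it with $\{j,j+1\}$. Take $\Gamma(v)=\Gamma_k$.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Listing faces of polytopes.}
Behrooznia et al.~\cite{Listing} verify their conjecture for several families, using the reflected Gray code for simplices and cyclic polytopes. In dimension three they grow the listing by adding faces one after another, and they propose shellings as a route to higher dimensions. We follow this incremental strategy. Our contribution is the insertion rule, together with the invariant that justifies it in every dimension.

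\paragraph{Shellings and height functions.}
Ordering the vertices by height is the polar form of a line shelling of Bruggesser and Mani~\cite{BM}. The resulting partition into Boolean blocks is classical; see McMullen~\cite{McMullen} and Kalai~\cite{Kalai}. Its use for Theorem~\ref{thm:main}, with the prescribed facets placed first and last, is due to Lauff~\cite{Lauff}.

\paragraph{Perfect matchings in cubes.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{Lauff}. It forms a second partition from the reversed shelling, builds a perfect matching on that partition, and shows that the matching connects the cubes of the first. The cycle then comes from a theorem of Gregor~\cite{Gregor}, which strengthens Fink's solution of Kreweras' conjecture~\cite{Fink}. Our proof needs neither the second partition nor the matching, and it does not use or reprove any theorem on extending matchings. Its only input about cubes is the reflected Gray code.

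\section{Proofs}\label{sec:proofs}

\subsection{Simple and Simplicial Polytopes}\label{sec:main}

\simple*
\begin{proof}
By Lemma~\ref{lem:height}, we may assume that the vertices are $s=v_1,\ldots,v_N=t$ in order of increasing height. An edge is \defn{open at stage $i$} if exactly one of its endpoints is among $v_1,\ldots,v_i$. For $i=1,\ldots,N-1$, we construct a path $L_i$ that starts at $s$ and consists of the faces in $B(v_1)\cup\dots\cup B(v_i)$. In particular, $L_i$ contains all edges that are open at stage~$i$. We maintain the following invariant.
\begin{itemize}
\item[$(*)$] \itshape Every open edge is either the final entry of $L_i$, or is directly followed by a $2$-face containing an open edge that comes later in $L_i$.
\end{itemize}
At stage $1$ the open edges are the up-edges of $s$, so $L_1=\Gamma(s)$ satisfies $(*)$ by Lemma~\ref{lem:gray}.

Now let $1<i<N$ and $v=v_i$. Call an edge \defn{passing} if one endpoint is lower than $v$ and the other is higher than $v$. At stage $i-1$, the open edges are the passing edges and the down-edges of $v$. At stage $i$, they are the passing edges and the up-edges of $v$. A face containing a passing edge has a vertex higher than $v$, so (P2) gives:
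\begin{equation}\label{eq:passing}
\text{A face containing $v$ and a passing edge contains an up-edge of $v$.}
\end{equation}

\emph{The insertion.}
By~(P2), $v$ has a down-edge. Let $a$ be the down-edge of $v$ that comes last in $L_{i-1}$. If $a$ is the final entry, order the up-edges of $v$ arbitrarily and append $\Gamma(v)$. Otherwise, by $(*)$, the edge $a$ is followed by a $2$-face $T\supset a$ that contains a later open edge $b$. By the choice of $a$, the edge $b$ is passing. Hence $T$ contains an up-edge of $v$ by~\eqref{eq:passing}. Order the up-edges $e_1,\ldots,e_k$ so that $e_k\subset T$, and insert $\Gamma(v)$ between $a$ and $T$:
\[
L_i=(\,s,\ \ldots,\ a,\ \underbrace{v,\ \ldots,\ e_k}_{\Gamma(v)},\ T,\ \ldots,\ b,\ \ldots\,).
\]
In both cases $L_i$ is a path through the required faces.

\emph{The invariant.}
The up-edges $e_1,\ldots,e_{k-1}$ satisfy $(*)$ by Lemma~\ref{lem:gray}. The up-edge $e_k$ is either the final entry or is followed by $T$, which contains the later passing edge $b$.

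It remains to consider a passing edge $e$. Since $e\ne a$, nothing was inserted directly after $e$. So if $e$ was the final entry, it still is. Otherwise, $e$ is still followed by a $2$-face $T'\supset e$ containing a later edge $e'$ that was open at stage $i-1$. If $e'$ is passing, then it is still open. If $e'$ is a down-edge of $v$, then $e$ precedes $a$ by the choice of $a$, and thus precedes all of $\Gamma(v)$. Moreover, $T'$ contains $v$ and $e$, so by~\eqref{eq:passing} it contains an up-edge of $v$. This up-edge is open and comes later than $e$. Hence $L_i$ satisfies $(*)$.

\emph{Closing the cycle.}
The path $L_{N-1}$ contains all faces except $t$ and $\emptyset$, and its open edges are the edges at $t$. By $(*)$, the last of these edges is the final entry of the path. Appending $t,\emptyset$ and returning to $s$ gives the Hamilton cycle.
\end{proof}

\simplicial*
\begin{proof}
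The dual polytope $Q$ of $P$ is simple, and $\Lcal(Q)$ is $\Lcal(P)$ with the order reversed~\cite[Chapter~2]{Ziegler}. The two cover graphs are therefore isomorphic, with $P$ corresponding to $\emptyset$, and $F,G$ to distinct vertices $s,t$. Apply Theorem~\ref{thm:simple}.
\end{proof}

\subsection{Simplicial Spheres}

A \defn{ridge} of a simplicial sphere is a facet with one vertex removed, and each ridge lies in exactly two facets. An ordering $F_1,\ldots,F_N$ of the facets is a \defn{shelling} if every face that $F_i$ shares with an earlier facet is contained in a ridge that $F_i$ shares with an earlier facet. We use the known fact that reversing a shelling of a simplicial sphere gives a shelling; see~\cite[Section~3]{Novik}.

\spheres*
\begin{proof}
Once the vertices were ordered, the proofs of Lemma~\ref{lem:gray} and Theorem~\ref{thm:simple} used only (P1), (P2), and the fact that an edge has two endpoints. Reverse the order of $\widehat{\Lcal}(\Delta)$, so that $\hat1$ takes the role of $\emptyset$, the facet $F_i$ that of $v_i$, and the ridges that of the edges. Then (P1) holds because the subsets of a facet form a Boolean lattice. The two halves of (P2) say that the ordering and its reverse are shellings. So the same proofs apply.
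\end{proof}

\subsection{Generating the Faces}

\generation*
\begin{proof}
We keep the dual language of Section~\ref{sec:main}. Encode a nonempty face by its lowest vertex $v$ and the set $S$ of indices of its edges at $v$. The corresponding face of $\Delta$ is obtained from this code in time $O(d)$.

An entry of the list gets a new successor only when it is chosen as the edge $a$, and from then on it is no longer open. To carry out the construction, it is thus enough to store the sublist of the $dN/2$ edges, each with the successor it had when it was inserted. This takes polynomial time. For each $v\ne t$, record the order of its up-edges and the face $T$, if any, in front of which $\Gamma(v)$ was inserted. For each $v\ne s$, mark the edge directly after which $v$ was placed.

In the finished cycle, a marked edge is followed by its upper endpoint. If the last entry of $\Gamma(v)$ is unmarked, it is followed by the recorded face $T$. The vertex $t$ is followed by $\emptyset$, and $\emptyset$ by $s$. Every other face is followed by its successor in the reflected Gray code, which toggles the index $1$ if $|S|$ is even and the index $1+\min S$ otherwise~\cite[Section~7.2.1.1]{Knuth}. Each case takes time $O(d)$.
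\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

A Hamilton cycle through the faces of a simple polytope can be built in a single sweep, by splicing in one reflected Gray code per vertex. The prescribed endpoints and the exceptional vertex require no additional work in the induction.

Our method does not settle the conjecture of~\cite{Listing} for arbitrary polytopes, because the block of a non-simple vertex cannot always be traversed in one piece. For example, take a pyramid over the cube $[0,1]^3$. Give the base the heights $x+y+z$, slightly perturbed, and give the apex $v$ height $3/2$. Then $B(v)$ consists of $v$, four edges, and three triangles. Deleting $v$ and the edge common to the triangles splits its cover graph into three components, so no path starting at $v$ traverses $B(v)$. It would be interesting to find a version of $(*)$ that allows a block to be inserted in several pieces.

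\end{document}
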